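\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Self-attracting diffusions on compact manifolds and the periodic case with several modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the self-attracting diffusion
$$dX_t=\sigma\, dW_t(X_t)-\int_0^t\nabla V(X_t,X_s)\,ds\,dt$$
converges almost surely on every compact Riemannian manifold, for every smooth kernel such that $V(\cdot,y)$ has a global minimum of finite order at $y$, uniformly in $y$. When these minima are non-degenerate, we compute the almost sure value of $\limsup\sqrt{t/\log t}\,d(X_t,X_\infty)$. We also prove Gauthier's conjecture on the real-valued diffusion
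$$d\vartheta_t=\sigma\, dW_t+\sum_{k=1}^N ka_k\int_0^t\sin(k(\vartheta_t-\vartheta_s))\,ds\,dt .$$
Almost surely, it has a finite limit if $\sum k^2a_k<0$, and it has none if $\sum k^2a_k>0$.
\end{abstract}

\textit{keywords:} reinforced process, self-interacting diffusions, time reversal, rate of convergence.

MSC 60K35, 60G17, 60J60

\section{Introduction}
Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $n\geqslant1$ and with distance $d$. Let $V\in C^\infty(M\times M)$ and $\sigma>0$. We study the long time behaviour of
\begin{equation}\label{eqM}
dX_t=\sigma\, dW_t(X_t)-\int_0^t\nabla V(X_t,X_s)\,ds\,dt,\qquad X_0=x\in M,
\end{equation}
where the first term generates a Brownian motion on $M$ with generator $\sigma^2\Delta/2$, and derivatives of $V$ act on its first variable. A basic example is the real-valued equation
\begin{equation}\label{eqR}
d\vartheta_t=\sigma\, dW_t+\sum_{k=1}^N ka_k\int_0^t\sin(k(\vartheta_t-\vartheta_s))\,ds\,dt .
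\end{equation}
Modulo $2\pi$, this is (\ref{eqM}) on $\mathbb S^1=\mathbb R/2\pi\mathbb Z$ with
$$V(x,y)=F(x-y),\qquad F(x)=\sum_{k=1}^Na_k\cos(kx).$$

Our starting point is the following result.\footnote{We quote the preprint version of \cite{G}. As we recall it, the journal version gives the upper bound $O(\sqrt{\log t/t})$ for $n=1$ and a weaker one for $n\geqslant2$.}

\begin{theorem}[Gauthier, \cite{G}]\label{thmG}
Let $M=\mathbb S^n$ and $V(x,y)=a\langle x,y\rangle$ with $a<0$. Then $X_t$ has almost surely a limit $X_\infty$, and $\Vert X_t-X_\infty\Vert=O(t^{-1/2}\log^{\gamma/2}t)$ for $\gamma>1$.
\end{theorem}

This covers (\ref{eqR}) for $N=1$. In Section 4 of the same paper, Gauthier conjectured that for every $N$ the convergence of $\vartheta_t$ is decided by the sign of $\sum k^2a_k=-F''(0)$.

On the line, almost sure convergence was proved by Cranston and Le Jan \cite{CLJ} for linear and for constant attracting forces, and by Herrmann and Roynette \cite{HR} for a class of monotone forces. Raimond \cite{R97} treated the constant force in higher dimension. For monotone forces that are at least of order $|x|^{p-1}$ near $0$, Herrmann and Scheutzow \cite{HS} obtained the rate $t^{-1/p+\eps}$.

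On compact spaces, Bena\"im and Gauthier \cite{BG} proved ergodicity for repelling kernels built from eigenfunctions of the Laplacian. Gauthier and Monmarch\'e \cite{GM} described the kernels $\pm v(x)v(y)$ on the circle. General kernels have been studied when the drift is divided by $t$ \cite{BLR}, or divided by $t$ and multiplied by a logarithmic weight \cite{R09,HoR}. Those results concern the occupation measure rather than the path.

We use two hypotheses, a global one and a local one. Let $p\geqslant2$.
\begin{description}
\item[(G)] $V(x,y)\geqslant V(y,y)$ for all $x,y\in M$.
\item[(L$_p$)] There are $c_0,\delta>0$ such that $V(x,y)\geqslant V(y,y)+c_0\,d(x,y)^p$ whenever $d(x,y)\leqslant\delta$.
\end{description}
Hypothesis (L$_2$) says that $\nabla V(y,y)=0$ and that the Hessian of $V(\cdot,y)$ at $y$ is positive definite, for every $y$. We then write $\lambda(y)$ for the smallest eigenvalue of this Hessian. Our first main result needs no symmetry of $M$ or of $V$, and $V$ may have infinite rank.

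\begin{theorem}\label{Main1}
Assume (G) and (L$_p$). Almost surely, $X_t$ has a limit $X_\infty$, and $d(X_t,X_\infty)=O(t^{-1/p+\eps})$ for every $\eps>0$. If $p=2$, then almost surely
$$\limsup_{t\to\infty}\sqrt{\frac t{\log t}}\;d(X_t,X_\infty)=\sigma\sqrt{\frac2{\lambda(X_\infty)}} .$$
\end{theorem}

\begin{corollary}
Let $M=\mathbb S^n$ and $V(x,y)=-P(\langle x,y\rangle)$, where $P$ is smooth, $P(1)=\max_{[-1,1]}P$ and $P'(1)>0$. Then $X_t$ converges almost surely, and the upper limit above equals $\sigma\sqrt{2/P'(1)}$. In Theorem \ref{thmG} it equals $\sigma\sqrt{2/|a|}$.
\end{corollary}

The second main result is Gauthier's conjecture. Hypothesis (G) is not assumed here: $F$ may have wells much deeper than the one at $0$.

\begin{theorem}\label{Main2}
Let $\vartheta$ solve (\ref{eqR}) and set $\lambda=-\sum_{k=1}^Nk^2a_k$.
\begin{enumerate}
\item If $\lambda>0$, then almost surely $\vartheta_t$ has a finite limit $\vartheta_\infty$, and
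$$\limsup_{t\to\infty}\sqrt{t/\log t}\;|\vartheta_t-\vartheta_\infty|=\sigma\sqrt{2/\lambda}.$$
\item If $\lambda<0$, then almost surely $\vartheta_t$ has no limit in $\mathbb R$, nor modulo $2\pi$.
\end{enumerate}
\end{theorem}

The second alternative is written $\limsup\vartheta_t>\liminf\vartheta_t$ in \cite{G}. We read it as the absence of a finite limit, and make no claim about escape to $\pm\infty$.

Both theorems rest on one estimate, valid for every smooth kernel: the potential felt by the particle is almost non-increasing. It is proved by time reversal. The identity behind it is of the kind used by Jarzynski \cite{J} and Crooks \cite{C}, and summing over reversed dynamics is an idea from the feedback version of Sagawa and Ueda \cite{SU}. Here the reversed dynamics is determined by the final potential alone, and smoothness leaves few possibilities for that potential.

\subsection{Reformulation of the problem}
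Subtracting $V(y,y)$ from $V(x,y)$ does not change (\ref{eqM}). Moreover, $X_{t/\sigma^2}$ solves (\ref{eqM}) with unit noise and kernel $V/\sigma^4$. We therefore assume throughout that
$$\sigma=1\qquad\text{and}\qquad V(y,y)=0\quad\text{for all }y\in M.$$

As in \cite{BG,G}, we enlarge the state space, here by keeping the whole potential. Given $u\in C^2(M)$ and a continuous path $X$, set
$$H_t=u+\int_0^tV(\cdot,X_s)\,ds,\qquad e_t=H_t(X_t).$$
We call $e_t$ the \emph{energy}. Let $\WW_x$ denote the law of Brownian motion started at $x$, as well as the corresponding expectation. Define
\begin{equation}\label{dens}
D_t(u,V;X)=\exp\Big(e_0-e_t+\frac12\int_0^t(\Delta H_s-|\nabla H_s|^2)(X_s)\,ds\Big).
\end{equation}
Since $V$ vanishes on the diagonal, It\^o's formula shows that under $\WW_x$ the process $L_t=e_t-e_0-\frac12\int_0^t\Delta H_s(X_s)ds$ is a martingale with bracket $\int_0^t|\nabla H_s|^2(X_s)ds$. Thus $D=\exp(-L-\frac12\langle L\rangle)$, and this is a true martingale because the bracket is bounded on bounded time intervals.

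By Girsanov's theorem, $D_t$ is the density up to time $t$ of the law $\PP_{x,u}$ of the diffusion with drift $-\nabla H_t(X_t)$. The solution of (\ref{eqM}) has law $\PP_{x,0}$. Adding a constant to $u$ does not change $\PP_{x,u}$. The density (\ref{dens}) is multiplicative in time, so $(X_t,H_t)$ is a strong Markov process.

We write $\Vert u\Vert_{C^m}$ for the largest supremum norm of the covariant derivatives of $u$ of order at most $m$. Note that
\begin{equation}\label{slow}
\Vert H_t-H_s\Vert_{C^m}\leqslant C_m|t-s|.
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line.

Section \ref{sect2} derives both theorems from a few intermediate statements. The three longer ones are proved in Section \ref{sect3}.

\section{Guideline of the proofs of Theorems \ref{Main1} and \ref{Main2}}\label{sect2}
The main estimate, proved in Section \ref{secEnergy}, requires neither (G) nor (L$_p$).

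\begin{proposition}\label{energy}
Let $0<\eps<1$. As $K\to\infty$,
$$\PP_{x,u}\big(e_t\leqslant e_0+(K+t)^\eps\text{ for all }t\geqslant0\big)\longrightarrow1,$$
uniformly in $x\in M$ and $\Vert u\Vert_{C^2}\leqslant K$.
\end{proposition}

A bound on the energy gives convergence through an elementary lemma.

\begin{lemma}\label{cauchy}
Let $0<\alpha<1$ and $0<t_1<\tau\leqslant\infty$. Suppose that $\int_0^td(X_t,X_s)^pds\leqslant Bt^\alpha$ for $t_1\leqslant t<\tau$. Then
$$d(X_t,X_{t'})\leqslant C(p,\alpha)B^{1/p}\,t^{-(1-\alpha)/p}\qquad\text{for }t_1\leqslant t\leqslant t'<\tau .$$
\end{lemma}
\begin{proof}
If $t'\leqslant2t$, then
$$t\,d(X_t,X_{t'})^p\leqslant2^p\int_0^t\big(d(X_t,X_s)^p+d(X_{t'},X_s)^p\big)ds\leqslant3\cdot2^pBt^\alpha .$$
In general, sum this bound along $t,2t,4t,\dots$
\end{proof}

\begin{definition}
Under (L$_p$), the state $(x,u)$ is \emph{$K$-enclosed} if $\Vert u\Vert_{C^2}\leqslant K$ and $x$ belongs to an open set $O$ of diameter at most $\delta$ such that $u\geqslant u(x)+K^{1/20}$ on $\partial O$.
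\end{definition}

\begin{lemma}\label{trap}
Assume (L$_p$). As $K\to\infty$, $\PP_{x,u}(X\text{ converges})\to1$, uniformly over $K$-enclosed states.
\end{lemma}
\begin{proof}
Let $t_1=K^{4p}$ and $\eps=1/(160p)$. We work on the event of Proposition \ref{energy}, with $K$ large. Let $\tau$ be the exit time from $O$. For finite $t\leqslant\tau$, (L$_p$) gives
\begin{equation}\label{inO}
u(X_t)+c_0\int_0^td(X_t,X_s)^pds\leqslant e_t\leqslant u(x)+(K+t)^\eps .
\end{equation}
In particular $u(X_t)\leqslant u(x)+2K^{1/40}$ for $t\leqslant t_1\wedge\tau$. Hence $\tau>t_1$. Since $|\nabla u|\leqslant K$, we also get $d(X_{t_1},\partial O)\geqslant1/K$.

For $t_1\leqslant t<\tau$, the integral in (\ref{inO}) is at most $Ct^{1/2}$. By Lemma \ref{cauchy}, $d(X_{t_1},X_t)\leqslant CK^{-2}$ on this time interval. So $\tau=\infty$, and Lemma \ref{cauchy} shows that $X$ converges.
\end{proof}

\medskip
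The rate is a local matter. It is established in Section \ref{secRate}.

\begin{lemma}\label{rate}
Assume (L$_p$). Then $\PP_{x,0}$-almost surely on the event that $X$ converges, $d(X_t,X_\infty)=O(t^{-1/p+\eps})$ for all $\eps>0$. If $p=2$, then on the same event $\limsup\sqrt{t/\log t}\,d(X_t,X_\infty)=\sqrt{2/\lambda(X_\infty)}$ almost surely.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main1}]
Put $r=\delta/4$ and cover $M$ by $\nu$ closed balls of radius $r$. Given $T$, let $\tau$ be the first time at which $X$ has spent a total time $T$ in one of these balls, say $\overline B(z,r)$. Then $\tau\leqslant\nu T$ and $X_\tau\in\overline B(z,r)$.

Let $O=B(z,2r)$. Every point of $\partial O$ is at distance between $r$ and $3r$ from every point of $\overline B(z,r)$. So (G) and (L$_p$) give $H_\tau\geqslant c_0r^pT$ on $\partial O$. By Proposition \ref{energy}, $e_\tau\leqslant(T+\nu T)^{1/2}$ with probability tending to $1$ as $T\to\infty$. On that event $(X_\tau,H_\tau)$ is $CT$-enclosed for large $T$.

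Lemma \ref{trap} and the strong Markov property now give $\PP_{x,0}(X\text{ converges})\geqslant1-o(1)$ as $T\to\infty$. The probability is therefore $1$. Lemma \ref{rate} gives the rates.
\end{proof}

\medskip
We turn to Theorem \ref{Main2}, where (G) is not available. Set
$$f(x,u)=\PP_{x,u}(X\text{ does not converge}).$$

\begin{lemma}\label{positive}
Assume (L$_p$). For every $K_0$, we have
$$\sup\{f(x,u):x\in M,\ \Vert u\Vert_{C^2}\leqslant K_0\}<1.$$
\end{lemma}
\begin{proof}
Let $r\leqslant\delta/4$, and suppose that $X$ stays in $B(x,r)$ until time $T$. Then $e_T\leqslant K_0+CrT$, whereas $H_T\geqslant c_0(\delta/4)^pT-K_0$ on $\partial B(x,\delta/2)$. Choose $r$ small and then $T$ large. The state $(X_T,H_T)$ is then $CT$-enclosed, and $f(X_T,H_T)\leqslant1/2$ by Lemma \ref{trap}. The probability of staying in $B(x,r)$ until time $T$ is bounded below uniformly in $(x,u)$, because (\ref{dens}) is.
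\end{proof}

\medskip
In the rest of this section $M=\mathbb S^1$, and $W$ is the real Brownian motion such that $dX_t=dW_t-H_t'(X_t)dt$. The next comparison is close to Lemma 1 of \cite{GM}.

\begin{lemma}\label{escape}
For each $b\geqslant0$ there is $q(b)>0$ with the following property. Let $I$ be an open arc of length at most $1$, and suppose that for some $z\in\overline I$ we have $\mathrm{sgn}(y-z)u'(y)\leqslant b$ for all $y\in I$. Then $\PP_{x,u}(X\text{ leaves }I\text{ by time }1)\geqslant q(b)$ for all $x\in I$. This applies with $b=0$ if $u$ is monotone or concave on $I$.
\end{lemma}
\begin{proof}
The process $\beta_t=\int_0^t\mathrm{sgn}(X_s-z)dW_s$ is a Brownian motion. By Tanaka's formula and (\ref{slow}), $|X_t-z|\geqslant\beta_t-(b+C)t$ for $t\leqslant1$, as long as $X$ has not left $I$. So the event $\{\beta_1>b+C+1\}$ forces an exit. In the last assertion, take for $z$ a maximum point of $u$ on $\overline I$.
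\end{proof}

\medskip
By Lemma \ref{positive}, $f$ can only approach $1$ along large potentials. We record their limiting shapes.

\begin{definition}
A pair $(h,x)\in C^\infty(\mathbb S^1)\times\mathbb S^1$ is \emph{bad} if there are $K_i\to\infty$, $h_i\to h$ in $C^\infty$ and $x_i\to x$ such that $f(x_i,K_ih_i)\to1$. The \emph{order} of $h$ at $x$ is $\inf\{j\geqslant1:h^{(j)}(x)\neq0\}$.
\end{definition}

The following is proved in Section \ref{secBad}.

\begin{proposition}\label{nobad}
Let $M=\mathbb S^1$ and assume (L$_2$). If $h$ has finite order at every point, then no pair $(h,x)$ is bad.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main2}]
Here $V(x,y)=F(x-y)-F(0)$ and $F''(0)=\lambda$. By continuity of the path, $\vartheta$ converges in $\mathbb R$ if and only if $X=\vartheta\bmod2\pi$ converges.

Let $\lambda>0$, so that (L$_2$) holds, and suppose that $f(X_0,0)>0$. By L\'evy's zero-one law, $f(X_t,H_t)\to1$ along integer times, almost surely on the event of non-convergence. Up to a constant, $H_t$ belongs to the space $E$ of trigonometric polynomials of mean zero and degree at most $N$. So there are $x_i\in\mathbb S^1$ and $u_i\in E$ with $f(x_i,u_i)\to1$.

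By Lemma \ref{positive}, $K_i=\Vert u_i\Vert_{C^2}\to\infty$. As $E$ has finite dimension, a subsequence of $(u_i/K_i,x_i)$ converges to a bad pair $(h,x)$ with $h\in E\setminus\{0\}$. Such an $h$ has finite order everywhere, which contradicts Proposition \ref{nobad}. Hence $X$ converges almost surely, and Lemma \ref{rate} gives the rate.

Let now $\lambda<0$, and choose $\delta_1\leqslant1$ with $F''\leqslant0$ on $[-\delta_1,\delta_1]$. Fix an integer $t_0$ and an open arc $I$ of length $\delta_1$. If $X$ stays in $I$ during $[t_0,t]$, then $H_t-H_{t_0}$ is concave on $I$. Lemma \ref{escape} therefore applies to $H_t$ with $b=Ct_0$. So the probability of staying in $I$ during $[t_0,t_0+l]$ is at most $(1-q(Ct_0))^l$ for every integer $l$. Covering the circle by finitely many such arcs, we conclude that almost surely $X$ has no limit.
\end{proof}

\begin{remark}
Almost sure convergence also holds for any real-analytic periodic $F$ with $F'(0)=0<F''(0)$ whose mean exceeds $F(0)$. Indeed, on the event of non-convergence, a subsequence of $(H_t/t,X_t)$ tends to a bad pair $(h,x)$, where $h=\int V(\cdot,y)\mu(dy)$ for a probability measure $\mu$. This function is analytic and has positive mean, while $h(x)\leqslant0$ by Proposition \ref{energy}. So $h$ is not constant, and Proposition \ref{nobad} gives a contradiction.
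\end{remark}

\section{Proofs of Proposition \ref{energy}, Lemma \ref{rate} and Proposition \ref{nobad}}\label{sect3}
We use two standard facts about a continuous local martingale $L$ started at $0$ (see \cite{RY}). The first is the exponential inequality: if $\langle L\rangle_\infty\leqslant v$, then $\PP(\sup L\geqslant b)\leqslant e^{-b^2/2v}$. The second is the law of the iterated logarithm: almost surely on $\{\langle L\rangle_\infty=\infty\}$, $\limsup L_t/\sqrt{2\langle L\rangle_t\log\log\langle L\rangle_t}=1$.

\subsection{Proof of Proposition \ref{energy}}\label{secEnergy}
We need the entropy bound for smooth functions. It is stated in \cite{KT} for the supremum norm on a cube, and the form below follows by using charts and interpolation.

\begin{theorem}[Kolmogorov, Tikhomirov, \cite{KT}]\label{thmKT}
For every integer $m>2$ and $0<\eta<1$, the unit ball of $C^m(M)$ is covered by at most $\exp(C_m\eta^{-n/(m-2)})$ balls of radius $\eta$ of $C^2(M)$.
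\end{theorem}

Let $T$ be large and $\Vert u\Vert_{C^2}\leqslant T$. We shall prove that, for $b\geqslant0$,
\begin{equation}\label{block}
\PP_{x,u}\Big(\max_{t\leqslant T}e_t\geqslant e_0+b\Big)\leqslant C\exp(CT^{\eps/2}-2b)+Ce^{-cT}.
\end{equation}
The proposition follows by summing (\ref{block}) over $T=2^iK$, $i\geqslant1$, with $b=(T/2)^\eps$.

\medskip
\textit{Step I: discretization.} Put $\theta=T^{-3}$. Let $G$ be the event that $d(X_s,X_{i\theta})\leqslant1/T$ for all integers $0\leqslant i\leqslant T^4$ and all $s\in[i\theta,(i+1)\theta]$. Embed $M$ in a Euclidean space. Up to time $T+1$, the coordinates of $X$ have drift $O(T)$, and their brackets grow at a bounded rate. The exponential inequality thus gives $\PP_{x,u}(G^c)\leqslant Ce^{-cT}$.

On $G$, the energy varies by at most $C$ on each interval $[i\theta,(i+1)\theta]$. It remains to bound $\PP_{x,u}(G,\ e_t-e_\theta\geqslant b)$ at the grid times $t\in(\theta,T]$, of which there are at most $T^4$. We also note that $D_\theta(u,V;X)\leqslant C$ as soon as $d(X_0,X_\theta)\leqslant1/T$.

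\medskip
\textit{Step II: time reversal.} Fix such a time $t$. Put $\ell=t-\theta$ and $\hat X_s=X_{t-s}$ for $0\leqslant s\leqslant\ell$. Along $\hat X$, with initial potential $H_t$ and kernel $-V$, the potential at time $s$ is
$$H_t-\int_0^sV(\cdot,\hat X_r)\,dr=H_{t-s}.$$
Formula (\ref{dens}) contains no stochastic integral. It therefore yields the pathwise identity
\begin{equation}\label{reversal}
D_t(u,V;X)=D_\theta(u,V;X)\;e^{-2(e_t-e_\theta)}\;D_\ell(H_t,-V;\hat X).
\end{equation}

\medskip
\textit{Step III: freezing the final potential.} By (\ref{slow}), $\Vert H_t-u\Vert_{C^m}\leqslant C_mT$. Theorem \ref{thmKT}, with $m$ large, provides deterministic $v_1,\dots,v_{\mathcal N}\in C^2(M)$ such that $\log\mathcal N\leqslant CT^{\eps/2}$ and, for every path, $\min_j\Vert H_t-v_j\Vert_{C^2}\leqslant T^{-2}$.

In (\ref{dens}) we integrate over a time at most $T$, and the gradients are $O(T)$. So changing the initial potential by $T^{-2}$ in $C^2$ changes the exponent by at most $C$. Hence
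$$D_\ell(H_t,-V;\hat X)\leqslant C\sum_{j=1}^{\mathcal N}D_\ell(v_j,-V;\hat X).$$

Under $\WW_x$, the variable $X_\theta$ has a density bounded by $C\theta^{-n/2}$. Brownian motion is reversible for the Riemannian volume, and $D_\ell(v_j,-V;X)$ has mean $1$. Therefore
$$\WW_x\big[D_\ell(v_j,-V;\hat X)\big]\leqslant C\theta^{-n/2}\int_M\WW_y\big[D_\ell(v_j,-V;X)\big]\,dy\leqslant CT^{3n/2}.$$
Together with (\ref{reversal}), this gives
$$\PP_{x,u}\big(d(X_0,X_\theta)\leqslant1/T,\ e_t-e_\theta\geqslant b\big)\leqslant CT^{3n/2}\mathcal Ne^{-2b}.$$
Summing over the grid times proves (\ref{block}). \ \rule{0.5em}{0.5em}

\subsection{Proof of Lemma \ref{rate}}\label{secRate}
If $X$ converges, then after some time $t_0$ it stays within $\delta/2$ of its limit. By (L$_p$) and Proposition \ref{energy},
$$c_0\int_0^td(X_t,X_s)^pds\leqslant e_t+Ct_0\leqslant O(t^\eps).$$
Lemma \ref{cauchy} gives the first assertion.

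Let now $p=2$ and put $\phi(t)=\sqrt{\log t/t}$. Fix a small $\eta>0$, a point $y\in M$ and an integer $t_0\geqslant1$. Let $\Omega'$ be the event that $X$ converges and stays in $B(y,\eta)$ from time $t_0$ on. For each $\eta$, countably many such events cover the event of convergence. Since $\lambda(\cdot)$ is continuous, it suffices to prove that almost surely on $\Omega'$
\begin{equation}\label{goal}
\limsup_{t\to\infty}d(X_t,X_\infty)/\phi(t)=\sqrt{2/\lambda}+O(\eta),\qquad\text{where }\lambda=\lambda(y).
\end{equation}
The constants in $O(\eta)$ depend only on $M$ and $V$. The other $O(\cdot)$ terms below refer to $t\to\infty$ and may have random constants.

Take normal coordinates at $y$ in which the Hessian $A$ of $V(\cdot,y)$ at $y$ is diagonal, with first entry $\lambda$. Let $L$ be the martingale part of the coordinates of $X$, started from $0$ at time $t_0$ and stopped at the first time $t\geqslant t_0$ with $X_t\notin B(y,\eta)$. Until then, $d\langle L^k,L^l\rangle_t=(\delta_{kl}+O(\eta))dt$. Define
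$$Z_t=\int_{t_0}^te^{-(t^2-s^2)A/2}\,dL_s,\qquad\text{so that}\qquad dZ_t=dL_t-tAZ_t\,dt .$$

\medskip
\textit{Step I: the linear process.} On $\Omega'$, the martingale $e^{\lambda t^2/2}Z^1_t$ has bracket $(1+O(\eta))e^{\lambda t^2}/(2\lambda t)$ for large $t$. The law of the iterated logarithm gives $\limsup Z_t^1/\phi(t)=\sqrt{2/\lambda}+O(\eta)$.

For the matching upper bound, put $s_i=\sqrt{\eta i}$ and fix a unit vector $v$. On $[t_0,s_i]$, the process $\langle v,e^{-(s_i^2-t^2)A/2}Z_t\rangle$ is a martingale. For large $i$ its bracket is at most $(1+C\eta)/(2\lambda s_i)$. It therefore exceeds $b\phi(s_i)$ with probability at most $s_i^{-\lambda b^2/(1+C\eta)}$, which is summable in $i$ when $\lambda b^2>2(1+C\eta)$.

Apply the Borel--Cantelli lemma for each $v$ in a finite $\eta$-net of the unit sphere, and note that $e^{-(s_i^2-t^2)A/2}=\mathrm{Id}+O(\eta)$ for $t\in[s_{i-1},s_i]$. We obtain, on $\Omega'$,
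\begin{equation}\label{lilZ}
\limsup_{t\to\infty}|Z_t|/\phi(t)=\sqrt{2/\lambda}+O(\eta).
\end{equation}

\medskip
\textit{Step II: linearization.} On $\Omega'$, write $\xi_t=X_t-X_\infty$ in coordinates. By the first assertion, $\xi_t=O(t^{-2/5})$. Since $\nabla V$ vanishes on the diagonal, Taylor's formula at $(X_\infty,X_\infty)$ gives, for $s,t\geqslant t_0$,
$$\nabla V(X_t,X_s)=\tilde A(\xi_t-\xi_s)+O(|\xi_t|^2+|\xi_s|^2),$$
with a random matrix $\tilde A=A+O(\eta)$ that does not depend on $s,t$. The times $s\leqslant t_0$ and the It\^o correction contribute bounded drifts.

Set $w_t=\xi_t-\frac1t\int_{t_0}^t\xi_sds$. Then $\frac d{dt}(\xi_t-w_t)=w_t/t$, and
\begin{equation}\label{eqw}
dw_t=dL_t-t\tilde Aw_t\,dt+O(t^{1/5})\,dt .
\end{equation}
Integrating (\ref{eqw}) shows that $\int_{t_0}^tsw_s\,ds=O(t^{6/5})$. As $\xi_t-w_t\to0$, an integration by parts yields
$$\xi_t-w_t=-\int_t^\infty\frac{w_s}s\,ds=O(t^{-4/5})=o(\phi(t)).$$

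Finally, $w-Z$ solves the ordinary differential equation
$$\frac d{dt}(w_t-Z_t)=-t\tilde A(w_t-Z_t)-t(\tilde A-A)Z_t+O(t^{1/5}).$$
For small $\eta$ we have $\langle\tilde Av,v\rangle\geqslant\lambda|v|^2/2$. Gronwall's lemma then gives $\limsup|w-Z|/\phi\leqslant C\eta\limsup|Z|/\phi$. Since $d(X_t,X_\infty)=(1+O(\eta))|\xi_t|$, (\ref{goal}) follows from (\ref{lilZ}). \ \rule{0.5em}{0.5em}

\subsection{Proof of Proposition \ref{nobad}}\label{secBad}
If a pair $(h,y)$ is not bad, there are $q,K_0>0$ and an open neighbourhood of $(h,y)$ in $C^\infty(\mathbb S^1)\times\mathbb S^1$ on which
\begin{equation}\label{good}
f(\tilde y,K\tilde h)\leqslant1-q\qquad\text{for all }K\geqslant K_0 .
\end{equation}
No pair in this neighbourhood is bad. In particular, $\mathcal B_h=\{x:(h,x)\text{ is bad}\}$ is compact.

Call a bad pair $(h,x)$ \emph{extremal} if $h$ has finite order at $x$ and $x$ is a local minimum point of the restriction of $h$ to $\mathcal B_h$. If the proposition fails, an extremal pair exists. Choose one, $(h,x)$, whose order $j$ is the smallest possible, and let $K_i,h_i,x_i$ be associated sequences. We write $K=K_i$ and $\PP_i=\PP_{x_i,K_ih_i}$. All limits are taken as $i\to\infty$.

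Let $J=(x-\eta,x+\eta)$, and let $\zeta$ be the exit time from $J$. We choose first $\eta$ small, then $\eps$ small depending on $\eta$, then $i$ large. In particular $2\eta\leqslant\min(\delta,1)$, $h^{(j)}\neq0$ on $\overline J$, $h'\neq0$ on $\overline J\setminus\{x\}$, and $h\geqslant h(x)$ on $\mathcal B_h\cap\overline J$. By (\ref{slow}),
\begin{equation}\label{near}
\Vert H_t/K-h\Vert_{C^m}\leqslant C_mt/K+o(1)\qquad\text{for every }m.
\end{equation}

\medskip
\textit{Step I: the particle stays in $J$ for a time of order $K$.} We claim that
\begin{equation}\label{stay}
\PP_i(X\text{ converges, or }\zeta\leqslant\eps K)\longrightarrow0 .
\end{equation}
The probability of convergence tends to $0$ by the definition of a bad pair. An endpoint $y$ of $J$ is either \emph{high}, meaning $h(y)>h(x)$, or \emph{low}, meaning $h(y)<h(x)$.

By Proposition \ref{energy}, with probability tending to $1$,
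\begin{equation}\label{noup}
e_t\leqslant Kh(x)+o(K)\qquad\text{for all }t\leqslant\eps K .
\end{equation}
For small $\eps$, (\ref{near}) and (\ref{noup}) prevent $X$ from reaching a high endpoint by time $\eps K$.

A low endpoint $y$ is not in $\mathcal B_h$. For small $\eps$, (\ref{good}) and (\ref{near}) give $f(y,H_t)\leqslant1-q$ for all $t\leqslant\eps K$. By the strong Markov property, $X$ reaches $y$ by time $\eps K$ with probability at most $q^{-1}\PP_i(X\text{ converges})$. This proves (\ref{stay}).

\medskip
\textit{Step II: $j\leqslant2$ is impossible.} If $j=2$ and $h''(x)>0$, the initial state is $CK$-enclosed, and Lemma \ref{trap} contradicts (\ref{stay}). In the other cases $h_i$ is monotone or concave on $J$, and Lemma \ref{escape} contradicts (\ref{stay}).

\medskip
\textit{Step III: $j=3$ is impossible.} By symmetry, assume that $h'''(x)<0$. In this step we only consider times $t\leqslant T+1$, where $T=K^{9/10}$. For such times $H_t/K\to h$ uniformly, by (\ref{near}). Hence $-CK\leqslant H_t'''\leqslant-cK$ on $\overline J$, and $H_t''$ has a unique zero $z_t$ in $J$, with $z_t\to x$. Set
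$$m_t=H_t'(z_t)=\max_{\overline J}H_t' .$$
By the implicit function theorem, $\dot z_t=O(1/K)$ and $\dot m_t=\partial_xV(z_t,X_t)$. Let
$$\tau=\zeta\wedge\inf\{t:m_t\notin(0,K^{2/5})\},\qquad\rho=K^{-3/10}.$$

We first show that $\PP_i(\tau\leqslant T)\to0$. By (\ref{stay}), it suffices to check the following. On $\{\tau\leqslant T,\ \tau<\zeta\}$, the conditional probability given the past that $X$ converges or that $\zeta\leqslant\tau+1$ is bounded below by a positive constant.

If $m_\tau\leqslant0$, then $H_\tau$ is monotone on $J$ and Lemma \ref{escape} applies. Suppose that $m_\tau\geqslant K^{2/5}=K\rho^2$. For a small constant $c_1$, we have $H_\tau'\geqslant K^{2/5}/2$ between $z_\tau$ and $y_+=z_\tau+c_1\rho$. Therefore
$$H_\tau(y_+)\geqslant H_\tau(z_\tau)+cK^{1/10},\qquad H_\tau(x-\eta)\geqslant H_\tau(z_\tau)+cK,$$
where the second inequality comes from $h(x-\eta)>h(x)$.

Let $y_-$ minimize the convex function $H_\tau$ on $[x-\eta,z_\tau]$. Then $y_->x-\eta$, and $H_\tau\leqslant H_\tau(z_\tau)$ on $[y_-,z_\tau]$. So for $y\in[y_-,z_\tau]$ and $t\in[\tau,\tau+1]$, the state $(y,H_t)$ is $CK$-enclosed, with $O=(x-\eta,y_+)$. On the other hand, $H_\tau$ is monotone on $(x-\eta,y_-)$ and concave on $(z_\tau,x+\eta)$. By Lemma \ref{escape}, with conditional probability at least $q(0)$, $X$ leaves $J$ or visits $[y_-,z_\tau]$ by time $\tau+1$. Lemma \ref{trap} completes the check.

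Put $S=\tau\wedge T$. For large $i$ we now know that $\EE_iS\geqslant T/2$, and that $0\leqslant m_t\leqslant K^{2/5}$ on $[0,S]$. Let
$$\xi_t=z_t-X_t,\qquad Y_t=H_t'(X_t),\qquad\mathcal I=\EE_i\int_0^SY_t^2\,dt .$$
We derive two incompatible bounds on $\mathcal I$. Since $m_t-Y_t\geqslant cK\xi_t^2$, we have on $[0,S]$
\begin{equation}\label{xi}
K\xi_t^2\leqslant C(K^{2/5}+|Y_t|).
\end{equation}
As $K^{-1/2}\leqslant\rho^{3/2}$, it follows that
$$2|\xi_tY_t|\leqslant C\big(\rho|Y_t|+(\rho|Y_t|)^{3/2}\big)\leqslant\tfrac12+C\rho^2Y_t^2 .$$
It\^o's formula gives $d\xi_t^2=(1+2\xi_t(Y_t+\dot z_t))dt-2\xi_tdW_t$. Hence $\EE_iS\leqslant C+\frac12\EE_iS+C\rho^2\mathcal I$, and so
\begin{equation}\label{lower}
\mathcal I\geqslant cT\rho^{-2}=cK^{3/2}.
\end{equation}

For the upper bound, we use $de_t=(\frac12H_t''(X_t)-Y_t^2)dt+Y_tdW_t$ and $|e_t|\leqslant CK$. These give
\begin{equation}\label{virial}
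\EE_i\int_0^SH_t''(X_t)\,dt\geqslant2\mathcal I-CK .
\end{equation}
Taylor expansions at $z_t$ show that
$$H_t''(X_t)=-H_t'''(z_t)\xi_t+O(K\xi_t^2),\qquad\dot m_t=\lambda(z_t)\xi_t+O(\xi_t^2).$$
Thus $H_t''(X_t)=R_t\dot m_t+O(K\xi_t^2)$, where $R_t=-H_t'''(z_t)/\lambda(z_t)$ satisfies $R_t=O(K)$ and $\dot R_t=O(1)$. An integration by parts gives $|\int_0^SR_t\dot m_t\,dt|\leqslant CK^{7/5}$. By (\ref{xi}), the error term is at most $Y_t^2+CK^{2/5}$.

The left side of (\ref{virial}) is therefore at most $\mathcal I+CK^{7/5}$. So $\mathcal I\leqslant CK^{7/5}$, which contradicts (\ref{lower}).

\medskip
\textit{Step IV: $j\geqslant4$ is impossible.} We construct an extremal pair of smaller order. For $t\leqslant\eps K$, (\ref{near}) shows that $|H_t^{(j)}|\geqslant cK$ on $\overline J$, and that $H_t^{(j-1)}$ has a unique zero $z_t$ in $\overline J$. Moreover $|\dot z_t|\leqslant C/K$. The constants here do not depend on $\eta$ or $\eps$.

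Since $h'''(x)=0$, we have $|H_t'''(z_t)|\leqslant C(\eta+\eps+o(1))K$. For small $\eta$ and $\eps$, we deduce that for $t\leqslant\zeta\wedge\eps K$
$$\frac d{dt}H_t''(z_t)=\partial_x^2V(z_t,X_t)+H_t'''(z_t)\dot z_t\geqslant\frac{\lambda(x)}2 .$$
Also $H_0''(z_0)=o(K)$, because $z_0\to x$ and $h''(x)=0$.

We have $\EE_if(X_{\eps K},H_{\eps K})=f(x_i,K_ih_i)\to1$. So for each large $i$ we can pick a path for which $\zeta>\eps K$, (\ref{noup}) holds, and $f(X_{\eps K},H_{\eps K})=1-o(1)$. By (\ref{near}) and the Arzel\`a--Ascoli theorem, along a subsequence
$$(H_{\eps K}/K,\ X_{\eps K},\ z_{\eps K})\longrightarrow(h^*,x^*,z^*)\quad\text{in }C^\infty(\mathbb S^1)\times\overline J\times\overline J .$$
The pair $(h^*,x^*)$ is bad, $h^*(x^*)\leqslant h(x)$, and $\Vert h^*-h\Vert_{C^m}\leqslant C_m\eps$ for all $m$.

The point $z^*$ is the only zero of $(h^*)^{(j-1)}$ in $\overline J$, and $(h^*)''(z^*)\geqslant\eps\lambda(x)/2>0$. Hence $h^*$ has order less than $j$ at every point of $\overline J$.

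Let $y^*$ minimize $h^*$ on the non-empty compact set $\mathcal B_{h^*}\cap\overline J$. For small $\eps$, a high endpoint $y$ of $J$ satisfies $h^*(y)>h(x)\geqslant h^*(x^*)$, and a low endpoint is not in $\mathcal B_{h^*}$, by (\ref{good}). So $y^*\in J$. Then $(h^*,y^*)$ is extremal and has order less than $j$, which contradicts the choice of $j$. \ \rule{0.5em}{0.5em}

\section{Conclusion}
The convergence in Theorem \ref{thmG} does not depend on the symmetry of the sphere or on the linearity of the kernel. It comes from the near monotonicity of the energy, which holds for every smooth kernel. For trigonometric polynomials on the circle, a non-degenerate attraction at short range is already enough.

Two questions remain open. The first is whether (L$_2$) alone implies almost sure convergence on every compact manifold, or at least for polynomial kernels on $\mathbb S^n$ with $n\geqslant2$. In this generality, Lemmas \ref{positive} and \ref{rate} only give convergence with positive probability, together with the exact rate on that event.

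The second concerns the critical case $\sum k^2a_k=0$ of (\ref{eqR}), which is not part of Gauthier's conjecture. Assume that $F\not\equiv0$. If $0$ is a global minimum point of $F$, then $\vartheta$ converges by Theorem \ref{Main1}. If $0$ is a local maximum point, then $F''\leqslant0$ near $0$, and the proof of Theorem \ref{Main2} shows that $\vartheta$ has no finite limit. The case of a degenerate local minimum that is not global is not settled here.

\begin{thebibliography}{99}
\bibitem{BG} M. Bena\"im and C.-E. Gauthier, Self-repelling diffusions on a Riemannian manifold, \emph{Probab. Theory Related Fields} 169 (2017), 63--104.
\bibitem{BLR} M. Bena\"im, M. Ledoux and O. Raimond, Self-interacting diffusions, \emph{Probab. Theory Related Fields} 122 (2002), 1--41.
\bibitem{CLJ} M. Cranston and Y. Le Jan, Self attracting diffusions: two case studies, \emph{Math. Ann.} 303 (1995), 87--93.
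\bibitem{C} G. E. Crooks, Entropy production fluctuation theorem and the nonequilibrium work relation for free energy differences, \emph{Phys. Rev. E} 60 (1999), 2721--2726.
\bibitem{G} C.-E. Gauthier, Self attracting diffusions on a sphere and application to a periodic case, arXiv:1501.04827; \emph{Electron. Commun. Probab.} 21 (2016), 1--12.
\bibitem{GM} C.-E. Gauthier and P. Monmarch\'e, Strongly self-interacting processes on the circle, arXiv:1606.02989.
\bibitem{HR} S. Herrmann and B. Roynette, Boundedness and convergence of some self-attracting diffusions, \emph{Math. Ann.} 325 (2003), 81--96.
\bibitem{HS} S. Herrmann and M. Scheutzow, Rate of convergence of some self-attracting diffusions, \emph{Stochastic Process. Appl.} 111 (2004), 41--55.
\bibitem{HoR} S. Holbach and O. Raimond, Convergence to the uniform distribution of moderately self-interacting diffusions on compact Riemannian manifolds, arXiv:2307.01538.
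\bibitem{J} C. Jarzynski, Nonequilibrium equality for free energy differences, \emph{Phys. Rev. Lett.} 78 (1997), 2690--2693.
\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, $\eps$-entropy and $\eps$-capacity of sets in functional spaces, \emph{Amer. Math. Soc. Transl. (2)} 17 (1961), 277--364.
\bibitem{R97} O. Raimond, Self-attracting diffusions: case of the constant interaction, \emph{Probab. Theory Related Fields} 107 (1997), 177--196.
\bibitem{R09} O. Raimond, Self-interacting diffusions: a simulated annealing version, \emph{Probab. Theory Related Fields} 144 (2009), 247--279.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
\bibitem{SU} T. Sagawa and M. Ueda, Generalized Jarzynski equality under nonequilibrium feedback control, \emph{Phys. Rev. Lett.} 104 (2010), 090602.
\end{thebibliography}

\end{document}
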